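\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Surface critical behavior of driven diffusive systems at two-loop order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a particle reservoir a critical driven diffusive system is characterized
by a surface exponent $\eta_1$ and by a universal ratio $D$ of density profile
amplitudes. Both have been known only at first order in $\epsilon=5-d$. We
calculate them at second order and find
$\eta_1=-4\epsilon/9+0.049\,\epsilon^2+O(\epsilon^3)$ and
$D=-\epsilon/9-0.024\,\epsilon^2+O(\epsilon^3)$. The new coefficients are
expressed exactly in terms of three convergent double integrals. We also
obtain the fixed point of the bulk theory at two-loop order.
\end{abstract}

\maketitle

\section{Introduction}

Driven diffusive systems (DDS) are among the simplest systems that have a
critical point far from thermal equilibrium. Their prototype is the lattice
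gas of Katz, Lebowitz, and Spohn~\cite{KLS}, in which attracting particles hop
preferentially along an external field (see Ref.~\cite{SZ} for a review). A
field theory for its phase transition was constructed by Janssen and
Schmittmann and by Leung and Cardy~\cite{JS,LC}. The upper critical dimension
is five, and a Galilean symmetry fixes the leading bulk exponents to all
orders in $\epsilon=5-d$. Numerical tests of this theory are discussed in
Ref.~\cite{CGGP}.

If the current is supplied by a reservoir, the boundary can control the bulk
density and induce phase transitions of its own~\cite{Krug,PS}. Janssen and
Oerding applied the field theory of surface critical phenomena~\cite{Diehl} to
this problem above the critical temperature~\cite{JO}. The critical point was
treated by Oerding and Janssen~\cite{OJ}. They found a surface exponent
$\eta_1$, which gives the scaling dimension of the boundary chemical potential
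$h_1$. They also introduced the ratio $D$ of the density profiles at the
critical value of $h_1$ and at $h_1=\infty$. Their one-loop results are
\begin{equation}
\eta_1=-\frac{4\epsilon}{9}+O(\epsilon^2),\qquad
D=-\frac{\epsilon}{9}+O(\epsilon^2). \label{old}
\end{equation}
Later work has dealt with open interacting systems in one
dimension~\cite{DME,NS} and with temperature interfaces~\cite{MPT}. Surface
exponents have been calculated at two-loop order for Lifshitz points, which
are strongly anisotropic equilibrium systems~\cite{DGR}. For critical DDS,
however, we know of no result beyond Eq.~(\ref{old}). Since the physical
values of $\epsilon$ are $2$ and $3$, the next order is of particular
interest.

In the present paper both expansions are carried to second order. This
requires two-loop graphs in a half space, with a quartic transverse dispersion
and without detailed balance. It also requires the bulk fixed point at
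two-loop order, which is not needed for the leading bulk exponents. We
parametrize the graphs by the total propagation time along each line. All
two-loop terms then contain the same transverse integral, and the longitudinal
integrations become elementary.

The model is recalled in Sec.~\ref{model}. In Sec.~\ref{profile} the problem
is reduced to a few expansion coefficients of the density variance, which are
determined in Sec.~\ref{fluct}. Section~\ref{RG} contains the renormalization
group analysis and the main results, Eqs.~(\ref{eta1}) and~(\ref{D}).
Estimates for $d=2$ and $3$ are given in Sec.~\ref{est} and a summary in
Sec.~\ref{sum}. The integrals are worked out in three appendices.

\section{The model}
\label{model}

We use the model of Ref.~\cite{OJ} at the bulk critical point and absorb the
kinetic coefficient into the time. In the half space $z>0$ the deviation $s$
of the density from its critical value obeys
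\begin{equation}
\partial_t s=-\triangle_\perp^2 s
+\partial_z\Bigl(\rho\,\partial_z s+\frac g2 s^2\Bigr)+{\cal N}. \label{lang}
\end{equation}
The noise ${\cal N}$ is Gaussian, with correlation
$-2\triangle_\perp\delta({\bf r}-{\bf r}')\delta(t-t')$. The reservoir imposes
the boundary condition $s=h_1$ at $z=0$. We use dimensional regularization, in
which the critical value of $h_1$ is zero.

The following results are taken from Refs.~\cite{JS,OJ}. The bulk theory is
renormalized by $\rho=Z\rho_R$ alone. With a dimensionless coupling
$u\propto g^2\rho_R^{-3/2}\mu^{-\epsilon}$ and the Wilson function
$\zeta=\mu\,d\ln\rho_R/d\mu$ one has
\begin{equation}
\beta(u)=u\Bigl(-\epsilon-\frac32\zeta(u)\Bigr),\qquad
\eta=-\frac12\zeta(u_\star)=\frac\epsilon3 . \label{beta}
\end{equation}
At the surface, $h_1$ is renormalized multiplicatively. At the fixed point
$u_\star$ the stationary profile $\Phi=\langle s\rangle$ is $z^{-\sigma}$ times
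a function of $h_1z^{1/\nu_1}$, where
\begin{equation}
\sigma=\frac{d-1+\eta}{2(2+\eta)}=\frac{6-\epsilon}{6+\epsilon},\qquad
\frac1{\nu_1}=\sigma-\frac{\eta_1}{2(2+\eta)} . \label{exps}
\end{equation}
Consequently the two dimensionless functions
\begin{equation}
\theta(z)=z\,\partial_z\ln\frac{\partial\Phi}{\partial h_1}\Big|_{h_1=0},
\qquad D(z)=\frac{\Phi(z,h_1=0)}{\Phi(z,h_1=\infty)} \label{obs}
\end{equation}
are finite once $\rho$ has been renormalized. At $u=u_\star$ they do not
depend on $z$, and their values are $1/\nu_1-\sigma$ and $D$.

\section{Equation for the profile}
\label{profile}

We write $s=\Phi+\phi$ and $V=g\Phi$. The fluctuation $\phi$ vanishes at $z=0$
and satisfies
\begin{equation}
\partial_t\phi=-\triangle_\perp^2\phi+\partial_z\Bigl[\rho\,\partial_z\phi
+V\phi+\frac g2\bigl(\phi^2-\langle\phi^2\rangle\bigr)\Bigr]+{\cal N}.
\label{phi}
\end{equation}
This equation defines $Q=\frac12g^2\langle\phi^2\rangle$ as a functional of
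the drift $V$. The stationary current is independent of $z$, so that
\begin{equation}
\rho V'+\tfrac12V^2+Q[V]-Q_{\rm bulk}=0 . \label{eom}
\end{equation}

We set $\rho=1$ until it is needed and abbreviate $\delta=\epsilon/4$. A bare
coupling $w\propto g^2$ and an expansion parameter $x$ are defined by
\begin{equation}
\frac{g^2}{2}\int\frac{d^{d-1}q}{(2\pi)^{d-1}}\,q^2e^{-tq^4}
=2\sqrt\pi\,w\,t^{\delta-3/2},\qquad x=\Gamma(1-\delta)\,w\,z^{2\delta}.
\label{w}
\end{equation}
For $d=5$ this gives $w=g^2/(256\pi^2)$. We need $Q$ for four choices of $V$.
Dimensional analysis determines the form of the expansions, where derivatives
are taken at $h=h'=0$:
\begin{subequations}\label{coef}
\begin{align}
V&=0:& Q-Q_{\rm bulk}&=z^{-2}\bigl(q_1x+q_2x^2+\dots\bigr),\\
V&=hz^\alpha:& \partial_hQ&=z^{\alpha-1}\bigl(k(\alpha)\,x+\dots\bigr),
\label{kdef}\\
V&=h+h'/z:& \partial_h\partial_{h'}Q&=z^{-1}\bigl(k_{11}x+\dots\bigr),\\
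V&=2/z:& Q-Q_{\rm bulk}&=z^{-2}\bigl(q_\infty x+\dots\bigr).
\end{align}
\end{subequations}
For $\alpha=0$ we also need the next term in Eq.~(\ref{kdef}), which we call
$k_2x^2$.

For $h_1=0$ the solution of Eq.~(\ref{eom}) is $V=(v_1x+v_2x^2+\dots)/z$. For
$h_1=\infty$ it is $V=2(1+n_1x+\dots)/z$. Comparing powers of $x$ gives
\begin{equation}
v_1=\frac{q_1}{1-2\delta},\qquad
v_2=\frac{q_2+\frac12v_1^2+v_1k(2\delta-1)}{1-4\delta},\qquad
n_1=-\frac{q_\infty}{2(1+2\delta)} . \label{vn}
\end{equation}
Next we linearize Eq.~(\ref{eom}) about the first of these solutions. Writing
$\theta(z)=\theta_1x+\theta_2x^2+\dots$, we have
$\partial\Phi/\partial h_1=1+\theta_1x/(2\delta)+\dots$ and
\begin{equation}
\theta_1=-v_1-k(0),\qquad
\theta_2=-v_2-v_1k_{11}-k_2
-\frac{\theta_1}{2\delta}\bigl[k(2\delta)-k(0)\bigr]. \label{th}
\end{equation}

To find $Z$ we consider the infinite system and add a damping term
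$-\gamma\phi$ to Eq.~(\ref{phi}) as an infrared regulator. The rate $\gamma$
has positive dimension and does not enter the minimal counterterms. For a
slowly varying drift, $Q={\rm const}+(\rho_{\rm eff}-\rho)V'$, where
\begin{equation}
\rho_{\rm eff}=\rho\,(1+r_1y+r_2y^2+\dots),\qquad
y=\Gamma(1+\delta)\,w\,\rho^{-3/2}\gamma^{-\delta}. \label{rhoeff}
\end{equation}
This is the longitudinal diffusion coefficient in the two-point vertex
function, and $Z$ has to make it finite.

\section{Fluctuation corrections}
\label{fluct}

\subsection{One-loop order}

Let ${\cal P}_t(z,z')$ be the Dirichlet propagator of
$\partial_t\phi=\partial_z(\partial_z\phi+V\phi)$. For $V=0$ it reduces to
\[
G_t(z,z')=(4\pi t)^{-1/2}\bigl[e^{-(z-z')^2/4t}-e^{-(z+z')^2/4t}\bigr].
\]
We sum the contributions of the noise at all earlier times $t/2$ and use
Eq.~(\ref{w}). This yields
\begin{equation}
Q^{(1)}(z)=2\sqrt\pi\,w\int_0^\infty dt\,t^{\delta-3/2}
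\int dz'\,{\cal P}_{t/2}(z,z')^2 . \label{Q1}
\end{equation}
In the infinite system with a linear drift,
\begin{equation}
\int dz'\,{\cal P}_{t/2}(z,z')^2
=(4\pi t)^{-1/2}\bigl(1+\tfrac34V't+\dots\bigr). \label{grad}
\end{equation}
A uniform drift drops out of this expression for every $t$. From
Eqs.~(\ref{Q1}) and~(\ref{grad}) we get $q_1=-1$ and $r_1=3/(4\delta)$. The
other one-loop coefficients are derived in Appendix~\ref{A}. To the required
order in $\delta$ they are
\begin{gather}
k(0)=\tfrac12+\delta\bigl(\tfrac12-\ln2\bigr),\qquad
k(2\delta)=2+\delta(1-2\ln2),\qquad
k(2\delta-1)=-\frac{3}{4\delta}+\frac54+\frac{\ln2}{2},\nonumber\\
k_{11}=\tfrac12-\ln2,\qquad q_\infty=-\frac{3}{2\delta}+1 . \label{one}
\end{gather}

\subsection{Two-loop order}
\label{two}

Tadpoles are contained in $V$. The two-loop graphs for $Q$ therefore consist
of two cubic vertices, A and B, joined by three lines. Line~1 starts with the
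propagator that leaves A. Lines~2 and~3 each contain one noise vertex. The
operator $\phi^2$ lies on line $m=1$ (type~I) or on line $m=2$ (type~II). The
corresponding prefactors in $\langle\phi^2\rangle$ are $g^2$ and $2g^2$, and
each noise vertex carries a factor $2q^2$.

Counting time backwards from $\phi^2$, let B occur at $T$, A at $T+\tau$, and
the noise on line $j$ at $T+\tau+\tau_j$. We define the length $t_i$ of a line
as the sum of the durations of its propagators. With $t'=\tau+2T$,
\begin{equation}
(t_1,t_2,t_3)=(t',\ \tau+2\tau_2,\ \tau+2\tau_3)\quad{\rm(I)},\qquad
(t_1,t_2,t_3)=(\tau,\ t'+2\tau_2,\ \tau+2\tau_3)\quad{\rm(II)} .
\end{equation}
The transverse momentum integral depends only on these lengths. We write it as
\begin{equation}
\frac{g^4}{4}\int\frac{d^{d-1}q_2\,d^{d-1}q_3}{(2\pi)^{2(d-1)}}\;
{\bf q}_2^2\,{\bf q}_3^2\,
e^{-t_1|{\bf q}_2+{\bf q}_3|^4-t_2|{\bf q}_2|^4-t_3|{\bf q}_3|^4}
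=4\pi w^2\,\Psi(t). \label{Psi}
\end{equation}
The change of variables to $(t_i,\tau)$ or $(t_i,t')$ has Jacobian $1/8$.
Hence
\begin{equation}
Q^{(2)}(z)=8\pi w^2\int d^3t\;\Psi(t)\,
\bigl[\langle{\cal G}(z)\rangle_{\rm I}
+\langle{\cal G}(z)\rangle_{\rm II}\bigr],\qquad
\langle\,\cdot\,\rangle_{\rm I}=\frac12\int_0^{a}d\tau\,(\cdot),\qquad
\langle\,\cdot\,\rangle_{\rm II}=\int_{t_1}^{t_2}dt'\,(\cdot). \label{Q2}
\end{equation}
Here $a\le b\le c$ are the ordered lengths, and type~II contributes only if
$t_1=a$. The one-dimensional graph ${\cal G}$ is built from the propagators
${\cal P}$. At each cubic vertex a derivative $-\partial_z$ acts on the
outgoing propagator.

The common scale $\Lambda$ of the three lengths is integrated out by means of
\begin{equation}
\int_0^\infty d\Lambda\,\Lambda^{-1-n/2}f(z/\sqrt\Lambda)
=2z^{-n}\int_0^\infty dz'\,z'^{\,n-1}f(z'). \label{scale}
\end{equation}
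In the bulk it gives a factor $\Gamma(2\delta)$ instead. What remains is an
integral $\int d^2t$ over all orderings of the lengths at $c=1$. At $\delta=0$
the integrands for $2\delta\,r_2$, $q_2$, and $k_2$ are $\Psi B$, $\Psi M$,
and $\Psi\,(F-M+2B)$, respectively. The functions $B$, $M$, $F$ are defined by
\begin{equation}
B=8\pi\Bigl\langle\frac{\partial{\cal G}_{\rm bulk}}{\partial V'}\Bigr\rangle,
\quad
M=16\pi\int_0^\infty\! dz\,z\,\langle{\cal G}-{\cal G}_{\rm bulk}\rangle,\quad
F-M+2B=16\pi\int_0^\infty\! dz\,\langle\partial_h{\cal G}\rangle . \label{BMF}
\end{equation}
Both types are summed, $h$ is a uniform drift, and all expressions are taken
at $V=0$. The three functions are elementary and are calculated in
Appendix~\ref{B}.

The limit $\delta\to0$ may be taken under the integral except in the corner
$a+b<\lambda c$, $\lambda\ll1$. There the two short lines form a one-loop
subgraph that acts locally on the long line. The part of this subgraph that is
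localized at the wall has the form $(\partial_n\tilde\phi)\phi$~\cite{OJ},
with $\tilde\phi$ the response field, and vanishes by the boundary condition.
For the remaining part there are three cases.
\begin{itemize}
\item[(i)] The long line is line~1. The subgraph is then an ultraviolet
convergent longitudinal noise vertex, and the corner is negligible for
$\lambda\to0$.
\item[(ii)] The long line contains a noise vertex but not $\phi^2$. The
subgraph is Eq.~(\ref{Q1}) with $t=a+b$, expanded to second order in a uniform
drift $g\phi$. By the remark after Eq.~(\ref{grad}) it vanishes for each value
of $a+b$ and each $\delta$.
\item[(iii)] The long line contains both a noise vertex and $\phi^2$. The
subgraph is the self-energy. By Eq.~(\ref{grad}) it shifts $\rho$ on the long
line by
\[
\frac34\,w\int_0^{\lambda c}dt\,t^{\delta-1}
=\frac{3w}{4\delta}\,(\lambda c)^\delta .
\]
\end{itemize}
The factor $c^\delta$ in case (iii) replaces $\delta$ by $2\delta$ in the
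remaining one-loop integral. The corner therefore contributes
$(3\lambda^\delta/4\delta)\,\rho\partial_\rho$ applied to the one-loop
coefficient with $\delta\to2\delta$. The Gamma functions in $x$ and $y$ change
this only by a factor $1+O(\delta^2)$. For general $\rho$ the one-loop terms
of $Q$ that belong to $r_1$, $q_1$, and $k(0)$ are proportional to
$\rho^{-1/2}$, $\rho^{1/2-\delta}$, and $\rho^{-1/2-\delta}$. The corner
contributions to $r_2$, $q_2$, and $k_2$ are thus
\begin{equation}
-\frac{9\lambda^\delta}{64\delta^2},\qquad
-\frac{3\lambda^\delta}{8\delta}(1-4\delta),\qquad
-\frac{3\lambda^\delta}{8\delta}(1+4\delta)
\Bigl[\frac12+\delta(1-2\ln2)\Bigr]. \label{corner}
\end{equation}
Adding the region $a+b>\lambda c$ we obtain
\begin{equation}
r_2=-\frac{9}{64\delta^2}+\frac{\cal B}{2\delta},\qquad
q_2=-\frac{3}{8\delta}+\frac32+{\cal M},\qquad
k_2=-\frac{3}{16\delta}-\frac98+\frac34\ln2+{\cal F}-{\cal M}+2{\cal B}.
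\label{twoloop}
\end{equation}
The omitted terms are $O(1)$ in $r_2$ and $O(\delta)$ in $q_2$ and $k_2$. The
constants are
\begin{equation}
({\cal B},{\cal M},{\cal F})=\lim_{\lambda\to0}\Bigl[
\int_{a+b>\lambda}d^2t\;\Psi\,(B,M,F)
-\Bigl(\frac9{32},\frac38,0\Bigr)\ln\lambda\Bigr]. \label{const}
\end{equation}
In Appendix~\ref{C} we confirm from the explicit integrands that these limits
exist, and we find
\begin{equation}
{\cal B}=0.431(2),\qquad{\cal M}=0.803(1),\qquad{\cal F}=0.197(3).
\label{num}
\end{equation}

Inserting Eqs.~(\ref{one}) and~(\ref{twoloop}) into Eqs.~(\ref{vn})
and~(\ref{th}) gives $v_1=-1/(1-2\delta)$ and
\begin{align}
v_2&=\frac{3}{8\delta}+\frac{15}{4}-\frac{\ln2}{2}+{\cal M},&
n_1&=\frac{3}{4\delta}-2, \label{vres}\\
\theta_1&=\frac12+\delta\Bigl(\frac32+\ln2\Bigr),&
\theta_2&=-\frac{9}{16\delta}-\frac{27}{8}-\frac74\ln2-{\cal F}-2{\cal B}.
\label{thres}
\end{align}

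\section{Renormalization group analysis}
\label{RG}

\subsection{Renormalization}

We choose $u=3\,\Gamma(1+\delta)\,w\,\rho_R^{-3/2}\mu^{-\epsilon}$, which
agrees with the coupling of Ref.~\cite{OJ} at $\epsilon=0$. For
$\gamma=\mu^4$, Eq.~(\ref{rhoeff}) becomes
\[
\rho_{\rm eff}/\rho_R=Z+\tfrac13r_1uZ^{-1/2}+\tfrac19r_2u^2+O(u^3).
\]
Minimal subtraction of the poles gives
\begin{equation}
Z=1-\frac u\epsilon-u^2\Bigl(\frac1{4\epsilon^2}
+\frac{2{\cal B}}{9\epsilon}\Bigr)+O(u^3),\qquad
\zeta(u)=-u-\frac49{\cal B}u^2+O(u^3).
\end{equation}
The double pole has the value that is required for $\zeta$ to be finite.
Equation~(\ref{beta}) now yields the fixed point and the associated correction
exponent,
\begin{equation}
u_\star=\frac{2\epsilon}{3}\Bigl(1-\frac{8{\cal B}}{27}\epsilon\Bigr)
+O(\epsilon^3),\qquad
\beta'(u_\star)=\epsilon+\frac{8{\cal B}}{27}\epsilon^2+O(\epsilon^3)
\simeq\epsilon+0.128\,\epsilon^2 . \label{ustar}
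\end{equation}

For general $\rho$ the functions~(\ref{obs}) depend on
$x=\Gamma(1-\delta)\,w\,\rho^{-3/2}(z/\sqrt\rho)^{2\delta}$. Since their fixed
point values do not depend on $z$, we may choose $z$ such that
$\Gamma(1-\delta)(\mu^2z/\sqrt{\rho_R})^{2\delta}=\Gamma(1+\delta)$. Then
\begin{equation}
x=\frac u3\,Z^{-3/2-\delta}
=\frac u3\Bigl[1+\Bigl(\frac{9}{8\delta}+\frac34\Bigr)\frac u3+O(u^2)\Bigr].
\label{xu}
\end{equation}

\subsection{The surface exponent}

We insert Eqs.~(\ref{thres}) and~(\ref{xu}) into
$\theta=\theta_1x+\theta_2x^2$. The poles cancel, which checks the two-loop
calculation, and we are left with
\begin{equation}
\theta=\frac u6\Bigl[1+\frac\epsilon4(3+2\ln2)\Bigr]
-\frac{u^2}{9}\Bigl[\frac{21}{16}+\frac58\ln2+{\cal F}+2{\cal B}\Bigr]
\end{equation}
up to terms of third order in $u$ and $\epsilon$. At the fixed
point~(\ref{ustar}) this becomes
\begin{equation}
\frac1{\nu_1}-\sigma=\frac\epsilon9+\frac{4\epsilon^2}{81}
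\Bigl[\frac38+\frac{\ln2}{2}-{\cal F}-\frac83{\cal B}\Bigr]+O(\epsilon^3).
\end{equation}
According to Eq.~(\ref{exps}), multiplication by $-4(1+\epsilon/6)$ gives the
surface exponent,
\begin{equation}
\boxed{\;\eta_1=-\frac{4\epsilon}{9}+\frac{16\epsilon^2}{81}
\Bigl[{\cal F}+\frac83{\cal B}-\frac34-\frac{\ln2}{2}\Bigr]+O(\epsilon^3)
\simeq-\frac{4\epsilon}{9}+0.049\,\epsilon^2 .\;} \label{eta1}
\end{equation}
The exponent of the crossover length $h_1^{-\nu_1}$ follows as
\begin{equation}
\frac1{\nu_1}=1-\frac{2\epsilon}{9}+0.025\,\epsilon^2+O(\epsilon^3).
\label{nu1}
\end{equation}

\subsection{The universal amplitude ratio}

From Eq.~(\ref{vres}) the ratio of the two profiles is
\begin{equation}
D(z)=\frac{v_1x}{2}\Bigl[1+\Bigl(\frac{v_2}{v_1}-n_1\Bigr)x\Bigr]
=-\frac{x}{2(1-2\delta)}
\Bigl[1-\Bigl(\frac{9}{8\delta}+1-\frac{\ln2}{2}+{\cal M}\Bigr)x\Bigr].
\end{equation}
The pole is again removed by Eq.~(\ref{xu}), with the result
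\begin{equation}
D(z)=-\frac u6\Bigl[1+\frac\epsilon2
+\frac u3\Bigl(\frac{\ln2}{2}-\frac14-{\cal M}\Bigr)\Bigr].
\end{equation}
Setting $u=u_\star$ we arrive at
\begin{equation}
\boxed{\;D=-\frac\epsilon9-\frac{\epsilon^2}{81}
\Bigl[4+\ln2-2{\cal M}-\frac83{\cal B}\Bigr]+O(\epsilon^3)
\simeq-\frac\epsilon9-0.024\,\epsilon^2 .\;} \label{D}
\end{equation}
The leading terms of Eqs.~(\ref{eta1}) and~(\ref{D}) reproduce
Eq.~(\ref{old}).

\section{Estimates in two and three dimensions}
\label{est}

Table~\ref{tab1} lists the truncated series for $d=3$ and $d=2$. The exponent
$1/\nu_1$ can be estimated from its own series~(\ref{nu1}) or by inserting the
truncated $\eta_1$ into Eq.~(\ref{exps}). At first order these two estimates
differ by $0.11$ in three dimensions and by $0.22$ in two. At second order the
differences drop to $0.02$ and $0.07$. This suggests $\nu_1\approx1.6$ for
$d=3$ and $\nu_1\approx1.9$ for $d=2$. These are extrapolations of a short
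series and have no controlled error.

\begin{table}[h]
\caption{Truncated $\epsilon$ expansions.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$d$ & order & $\eta_1$ & $1/\nu_1$ from (\ref{nu1}) &
$1/\nu_1$ from (\ref{exps}) & $D$\\ \hline
3 & $\epsilon$   & $-0.89$ & $0.56$ & $0.67$ & $-0.22$\\
3 & $\epsilon^2$ & $-0.69$ & $0.65$ & $0.63$ & $-0.32$\\
2 & $\epsilon$   & $-1.33$ & $0.33$ & $0.56$ & $-0.33$\\
2 & $\epsilon^2$ & $-0.89$ & $0.56$ & $0.48$ & $-0.55$
\end{tabular}
\end{ruledtabular}
\end{table}

The two-dimensional simulation of Ref.~\cite{OJ} gave $D=-0.43\pm0.03$. The
new term moves the prediction towards this value but overshoots it. The
measured ratio lies about midway between the two truncations, so the second
one is no closer than the first. In $d=2$ the quartic coupling of the Ising
Hamiltonian is moreover marginal and may cause logarithmic
corrections~\cite{JS,CGGP}.

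\section{Summary and outlook}
\label{sum}

We have calculated the surface exponent $\eta_1$ and the amplitude ratio $D$
of a critical DDS through order $\epsilon^2$, together with the bulk fixed
point. Within renormalized perturbation theory the expressions in terms of
${\cal B}$, ${\cal M}$, and ${\cal F}$ are exact. Only the decimal values of
these constants rest on a quadrature.

The transverse dynamics enters the two-loop integrands only through $\Psi$.
The functions $B$, $M$, and $F$ can therefore be reused for other DDS with the
same nonlinearity and with noise that is white in $z$ and $t$. A direct test
of the present results would be a measurement of $\nu_1$ in three dimensions,
where the two second-order estimates nearly coincide.

\appendix

\section{One-loop integrals}
\label{A}

We use the standard transformation of a Fokker--Planck operator to
Schr\"odinger form~\cite{Risken}. With $U'=V$,
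\begin{equation}
{\cal P}_t(z,z')=e^{[U(z')-U(z)]/2}\,\langle z|e^{-tH}|z'\rangle,\qquad
H=-\partial_z^2+\tfrac14V^2-\tfrac12V' . \label{sim}
\end{equation}
The term of first order in $V$ of $\int dz'\,{\cal P}_{t/2}^2$ is
\begin{equation}
\int_0^\infty dz'\Bigl\{[U(z')-U(z)]\,G_{t/2}(z,z')^2
+\frac12V'(z')\int_0^td\bar t\;G_{\bar t}(z,z')\,G_{t-\bar t}(z',z)\Bigr\}.
\end{equation}
In the bulk the two parts give the relative corrections $V't/4$ and $V't/2$,
which proves Eq.~(\ref{grad}). The time convolution of two free heat kernels
with arguments $z_1$ and $z_2$ is
$\frac14{\rm erfc}[(|z_1|+|z_2|)/(2\sqrt t)]$. The integration over $t$ in
Eq.~(\ref{Q1}) therefore gives the first-order change of $Q^{(1)}/w$ as
\begin{align}
&\frac{\Gamma(\frac32-\delta)}{\sqrt\pi}\int_0^\infty dz'\,[U(z')-U(z)]
\Bigl[|z-z'|^{2\delta-3}+(z+z')^{2\delta-3}
-2(z^2+z'^2)^{\delta-3/2}\Bigr]\nonumber\\
&\quad+\frac{\Gamma(1-\delta)}{2(1-2\delta)}\int_0^\infty dz'\,V'(z')
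\Bigl[|z-z'|^{2\delta-1}+(z+z')^{2\delta-1}-2\max(z,z')^{2\delta-1}\Bigr].
\end{align}
For $V=z^\alpha$ the first two terms in each bracket are evaluated by analytic
continuation of the Riesz formula
\[
\int_{-\infty}^\infty d\xi\,|\xi|^{p-1}|1-\xi|^{-r}=\sqrt\pi\,
\frac{\Gamma(\frac p2)\Gamma(\frac{1-r}2)\Gamma(\frac{r-p}2)}
{\Gamma(\frac{1-p}2)\Gamma(\frac r2)\Gamma(\frac{1+p-r}2)} .
\]
The remaining terms are a Beta integral and an elementary one. With
$A=\Gamma(1+\frac\alpha2)\Gamma(\frac{1-\alpha}2-\delta)/
[\sqrt\pi\,\Gamma(1-\delta)]$ the result is
\begin{equation}
k(\alpha)=\frac{1-A}{1+\alpha}-\frac1{1-\alpha-2\delta}
+\frac{\sqrt\pi\,A\,\Gamma(\delta)}
{2\,\Gamma(\frac{1-\alpha}2)\,\Gamma(\frac\alpha2+\delta)}
\Bigl[\frac1{1-\delta}
+\frac{\sqrt\pi\,\Gamma(1-\delta)}{\Gamma(\frac32-\delta)}\Bigr].
\end{equation}
To first order in $\delta$ the square bracket is $3+\delta(5-4\ln2)$. For
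$\alpha=0$, $2\delta$, and $2\delta-1$ one has $A-1\simeq2\delta\ln2$,
$4\delta\ln2$, and $-2\delta\ln2$. This gives the three values of $k$ in
Eq.~(\ref{one}).

The coefficient $k_{11}$ is needed only at $\delta=0$. By Eq.~(\ref{scale}),
$k_{11}=4\sqrt\pi\,J$, where $J$ is the coefficient of $hh'$ in
$\int dz\,dz'\,{\cal P}_{1/2}^2$ for $V=h+h'/z$. The term odd in $U(z')-U(z)$
cancels by symmetry, and $V'$ does not contain $h$. Hence
\begin{equation}
J=\int_0^\infty dz\Bigl[\int_0^\infty dz'\,(z-z')\ln\frac z{z'}\;
G_{1/2}(z,z')^2-\frac{G_1(z,z)}{2z}\Bigr].
\end{equation}
The $1/z$ tails of the two terms cancel. To separate the terms we insert the
factors $(z+z')^{-\kappa}$ and $(2z)^{-\kappa}$ and let $\kappa\to0$. In the
first term we put $\xi=|z-z'|/(z+z')$ and integrate over $z+z'$. Then
\begin{equation}
J=\frac{\Gamma(\frac{3-\kappa}2)}{4\pi}\int_0^1d\xi\,\xi\ln\frac{1+\xi}{1-\xi}
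\Bigl[\xi^{\kappa-3}+1-\frac{2^{5/2}}{(1+\xi^2)^{3/2}}\Bigr]
+\frac{2^{-\kappa}\,\Gamma(-\frac\kappa2)}{8\sqrt\pi}.
\end{equation}
The three integrals are $2/\kappa+2-2\ln2$, $1$, and $-4\ln2$. It follows that
$J=(1-2\ln2)/(8\sqrt\pi)$.

For $V=2/z$ one has $H=-\partial_z^2+2/z^2$. The propagator is again
elementary (compare Ref.~\cite{JO}),
\[
{\cal P}_{t/2}(z,z')=\frac{(zz'-t)\,e^{-(z-z')^2/2t}
+(zz'+t)\,e^{-(z+z')^2/2t}}{z^2\sqrt{2\pi t}} .
\]
Equation~(\ref{Q1}) becomes
\begin{equation}
Q^{(1)}=w\int_0^\infty dt\,t^{\delta-2}\Bigl[1-\frac{3t}{2z^2}+\frac{t^2}{z^4}
+\Bigl(\frac{t}{2z^2}-\frac{t^2}{z^4}\Bigr)e^{-z^2/t}\Bigr].
\end{equation}
The pure powers of $t$ vanish in dimensional regularization. The rest gives
$q_\infty=-1/(2\delta)-1/[\delta(1+\delta)]$.

\section{Longitudinal integrals at two-loop order}
\label{B}

We use the abbreviations
\begin{gather}
S=t_1+t_2+t_3,\qquad S_{ij}=t_i+t_j,\qquad R^2=t_1t_2+t_2t_3+t_3t_1,\nonumber\\
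R_i^2=R^2+t_i^2-a^2,\qquad\varphi_i=\arctan(a/R_i).
\end{gather}
Sums over $j$ run over $j=2,3$. Each of the functions $B$, $M$, $F$ is the sum
of a type~I part and, if $t_1=a$, a type~II part.

\subsection{Bulk term}

In the infinite system with $V=0$ the longitudinal momenta satisfy
$p_1+p_2+p_3=0$, and
\begin{equation}
{\cal G}_{\rm bulk}=\int\frac{dp_2\,dp_3}{(2\pi)^2}\,p_1p_m\,
e^{-\sum_it_ip_i^2}=\frac{N}{8\pi},\qquad
N_{\rm I}=\frac{S_{23}}{R^3},\qquad N_{\rm II}=-\frac{t_3}{R^3}.
\end{equation}
A drift $V=V'z$ is removed by the substitution
$\phi(z,t)=e^{V't}\hat\phi(ze^{V't},t)$. It multiplies $\rho$ and $g$ by
$e^{2V't}$ and the noise variance by $e^{-V't}$. To first order the vertices
thus produce a factor $1+V'd_0$ with $d_0=\tau_2+\tau_3-2T$. A propagator
between the backward times $T_1<T_2$ has its longitudinal length reduced by
$V'(T_2^2-T_1^2)$. Summing along each line gives $t_i\to t_i-V'd_i$, where
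\begin{align}
{\rm I}:\quad&d_0=\tfrac12S_{23}-t_1,\quad d_1=\tfrac12(t_1^2+\tau^2),\quad
d_j=\tfrac12(t_j^2-\tau^2)+t_1t_j,\nonumber\\
{\rm II}:\quad&d_0=\tfrac12(S-3t'),\quad d_1=t_1t',\quad
d_2=\tfrac12S_{12}^2-t_1t',\quad d_3=\tfrac12(t_3^2-t_1^2)+t't_3 .
\end{align}
Therefore $B=\langle(d_0-\sum_id_i\,\partial/\partial t_i)N\rangle$. The
integration over $\tau$ or $t'$ yields
\begin{subequations}\label{Bres}
\begin{align}
B_{\rm I}&=\frac{a}{2R^3}\Bigl[\frac34S_{23}^2+\frac{R^2}4-\frac{a^2}6
+\frac{t_2t_3(3t_2t_3+2a^2)}{4R^2}\Bigr],\\
B_{\rm II}&=-\frac{t_2-a}{R^3}\Bigl[\frac34t_3S_{23}+\frac{a^2}2
+\frac{3a^2t_3(t_3-a)}{4R^2}\Bigr].
\end{align}
\end{subequations}

\subsection{Surface term without drift}

We mark a point on line $i$ and hold its position $z$ fixed. Let $t_A$ and
$t_B$ be the lengths from the mark to A and to B, and put $\chi=t_A-t_B$. The
vertices A and B correspond to $\chi=-t_i$ and $\chi=t_i$. In type~I the
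operator $\phi^2$ sits at $\chi_0=\tau$ and both noise vertices at $-\tau$. In
type~II it sits at $\chi_0=S_{12}-t'$, and the noise vertices of lines 2 and 3
sit at $-t'$ and $-t_1$.

The integrand is even in the positions of A and B. Extending both integrations
to the whole axis turns the two pieces of line $i$ into free kernels. Each of
the other two lines is the difference of a direct and a reflected kernel. Two
direct kernels give ${\cal G}_{\rm bulk}$. If line $n$ is direct and line $l$
is reflected, the contribution is
\begin{equation}
\int\frac{dP\,dp}{(2\pi)^2}\,p_1\bar p_m\,
\exp\bigl[2iPz-t_A(P-p)^2-t_B(P+p)^2-t_np^2-t_lP^2\bigr]. \label{mixed}
\end{equation}
The momenta are $(p_i,p_n,p_l)=(P-p,\,p,\,-P)$ at A and
$(\bar p_i,\bar p_n,\bar p_l)=(P+p,\,-p,\,-P)$ at B.

The variable $p$ is Gaussian with mean $\chi P/S_{in}$ and variance
$1/(2S_{in})$. Integrating over it leaves the weight
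$e^{-\Sigma_iP^2/S_{in}}$ with $\Sigma_i=R^2+t_i^2-\chi^2$, and it replaces
$p_1\bar p_m$ by a polynomial $A_0+A_2P^2$. The moment
$16\pi\int_0^\infty dz\,z\,(\cdots)$ of Eq.~(\ref{mixed}) is then
\begin{equation}
\bigl(2A_0\Sigma_i/S_{in}-A_2\bigr)/\sqrt{\Sigma_i}. \label{mom}
\end{equation}
Let $\Omega_i(\chi)$ be the sum of this moment over the two choices of
$(n,l)$. With $E_{in}=(\Sigma_i-\chi^2)/S_{in}^2$ we find
\begin{align}
{\rm I}:\quad&\sqrt{\Sigma_1}\,\Omega_1=-2-E_{12}-E_{13},\qquad
\sqrt{\Sigma_j}\,\Omega_j=-1-E_{j1},\nonumber\\
{\rm II}:\quad&\sqrt{\Sigma_1}\,\Omega_1
=1+E_{12}+\chi\bigl(S_{12}^{-1}-S_{13}^{-1}\bigr),\qquad
\sqrt{\Sigma_2}\,\Omega_2
=1+E_{21}+\chi\bigl(S_{23}^{-1}-S_{12}^{-1}\bigr),\nonumber\\
&\sqrt{\Sigma_3}\,\Omega_3=\chi\bigl(S_{13}^{-1}-S_{23}^{-1}\bigr).
\end{align}

Two reflected kernels give the bulk integrand multiplied by $-e^{2iPz}$, where
$P$ is the momentum of line $i$. This term does not depend on $\chi$. For
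$i=m$ its moment follows from Eq.~(\ref{mom}) with $\Sigma_i$ replaced by
$R^2$. Here $A_0=0$, while $A_2=-1$ for type~I and $A_2=t_3/S_{13}$ for
type~II. The moment is thus $\Omega_0=1/R$ and $\Omega_0=-t_3/(S_{13}R)$,
respectively.

We now have $M=\langle\Omega_0+\Omega_m(\chi_0)\rangle$. The primitives of
$(\Sigma-\chi^2)/\sqrt\Sigma$, $1/\sqrt\Sigma$, and $\chi/\sqrt\Sigma$ with
respect to $\chi$ are $\chi\sqrt\Sigma$, $\arctan(\chi/\sqrt\Sigma)$, and
$-\sqrt\Sigma$. Hence
\begin{equation}
M_{\rm I}=\frac a{2R}-\varphi_1-\frac{aR_1}{2}\sum_j\frac1{S_{1j}^2},\qquad
M_{\rm II}=-\frac{(t_2-a)\,t_3}{S_{13}R}+Y_+ , \label{Mres}
\end{equation}
where
\begin{equation}
Y_\pm=\frac{t_2R-aR_2}{S_{12}^2}+\arctan\frac{t_2}R-\varphi_2
\pm(R_2-R)\Bigl(\frac1{S_{23}}-\frac1{S_{12}}\Bigr).
\end{equation}

\subsection{Response to a uniform drift}

For $V=h$, Eq.~(\ref{sim}) shows that each propagator acquires at first order
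the factor $\frac h2(|z_{\rm early}|-|z_{\rm late}|)$. Absolute values appear
because the integrations have been extended to the whole axis.

Consider first the term without reflections. We apply Eq.~(\ref{sim}) on the
whole axis with $U=h|z|$. The term then equals the bulk response to the drift
$V=h\,{\rm sgn}\,z$ minus the bulk response to a local growth rate $V'/2$. A
uniform growth rate multiplies the graph by the total length $S$, and
$\int V'dz=2h$. The integral over $z>0$ is half of the full integral. This
term therefore contributes $2B-\langle SN\rangle$ to the last integral in
Eq.~(\ref{BMF}).

The terms with reflections are absolutely integrable over all positions, so we
may take the point that carries the factor $|z|$ as the mark. Each propagator
then contributes $\frac12[\Omega({\rm early})-\Omega({\rm late})]$. Terms
independent of $\chi$ cancel in this difference. The two propagators that end
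at $\phi^2$ supply $-\Omega_m(\chi_0)$, which cancels the same term in $M$.
The $\Omega_i$ of type~I are even in $\chi$, and $\Omega_3$ of type~II is odd.
We thus obtain
\begin{align}
F_{\rm I}&=\Bigl\langle\Omega_0-SN+\Omega_1(t_1)
+\sum_j\bigl[\Omega_j(\tau)-\Omega_j(t_j)\bigr]\Bigr\rangle_{\rm I},\nonumber\\
F_{\rm II}&=\Bigl\langle\Omega_0-SN+\Omega_2(-t')+\Omega_3(-t_1)
+\tfrac12\bigl[\Omega_1(-t_1)-\Omega_1(t_1)+\Omega_2(t_2)-\Omega_2(-t_2)\bigr]
\Bigr\rangle_{\rm II}.
\end{align}
With the same primitives as before this becomes
\begin{subequations}\label{Fres}
\begin{align}
F_{\rm I}&=\frac a{2R}\Bigl[1+\sum_j\frac{t_1-t_j}{S_{1j}}
-\frac{S\,S_{23}}{R^2}\Bigr]
-\frac12\sum_j\Bigl[\varphi_j+\frac{aR_j}{S_{1j}^2}\Bigr],\\
F_{\rm II}&=\frac{t_2-a}{R}\Bigl[\frac{S\,t_3}{R^2}-\frac{t_3-a}{S_{13}}
-\frac{t_3}{S_{23}}\Bigr]-\frac{a(t_2-a)^2}{R_3S_{13}S_{23}}+Y_- .
\end{align}
\end{subequations}

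\section{The transverse integral and the three constants}
\label{C}

We need $\Psi$ for $d=5$. Let $m_i$ be the squared transverse momentum of line
$i$, and let $\Delta=2(m_1m_2+m_2m_3+m_3m_1)-\sum_im_i^2$. The measure in
Eq.~(\ref{Psi}) is $(4\pi)^{-4}(2\pi)^{-1}\sqrt\Delta\,d^3m$ on the cone
$\Delta>0$, $m_i>0$. Therefore
\[
\Psi=-\frac4{\pi^2}\,\Xi'(0),\qquad
\Xi(r)=\int_{\rm cone}d^3m\,\sqrt\Delta\;e^{-\sum_it_im_i^2-2rm_2m_3}.
\]
We represent $\sqrt\Delta$ by the Bromwich integral
$\Gamma(\frac32)\int d\ell\,\ell^{-3/2}e^{\ell\Delta}/(2\pi i)$, which
vanishes for $\Delta<0$. The integral over the cone is then half of a Gaussian
integral over ${\bf R}^3$. Its determinant is $-4\ell^3\Pi(1/2\ell)$, with
\[
\Pi(p)=1-2rp-(R^2+2rt_1)\,p^2-2t_1t_2t_3\,p^3+O(r^2).
\]
Closing the contour around the cut on the positive $\ell$ axis gives
$\Xi=\frac\pi2\int_0^{p_+}dp\,p\,\Pi^{-1/2}$, where $p_+$ is the positive root
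of $\Pi$. An expansion in $t_1t_2t_3$ leads to Beta integrals and to
\begin{equation}
\Psi=\frac2{\sqrt\pi}\sum_{n=0}^\infty\frac1{n!}
\Bigl(-\frac{2t_1t_2t_3}{R^3}\Bigr)^{n}
\Bigl[\frac{\Gamma(\frac{3n+3}2)}{\Gamma(\frac{n+2}2)}\frac1{R^3}
+\frac{\Gamma(\frac{3n+4}2)}{\Gamma(\frac{n+3}2)}\frac{t_1}{R^4}\Bigr].
\label{series}
\end{equation}
We re-expand this series in the variable $\vartheta\le\frac12$ defined by
$\vartheta/(1-\vartheta)=\sqrt{27}\,t_1t_2t_3/R^3$. It then converges rapidly
for all lengths:
\begin{align}
\frac{\Psi}{1-\vartheta}={}&\frac1{R^3}\bigl(1+0.01986\,\vartheta
+0.01194\,\vartheta^2+0.00821\,\vartheta^3+0.0061\,\vartheta^4
+0.0047\,\vartheta^5+\dots\bigr)\nonumber\\
&+\frac{4t_1}{\pi R^4}\bigl(1-0.13362\,\vartheta-0.08206\,\vartheta^2
-0.05767\,\vartheta^3-0.0437\,\vartheta^4-0.0348\,\vartheta^5-\dots\bigr).
\end{align}
For $t_1=t_2=t_3=1$ the cone integral can be done in polar coordinates. The
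result, $\Psi=2\ln(2+\sqrt3)/(3\sqrt3\,\pi)=0.16135$, agrees with the series.

In Eq.~(\ref{const}) we substitute $\xi_1=\sqrt b$ and $\xi_2=2a/(a+b)$, so
that $da\,db=(a+b)^2\,d\xi_1d\xi_2/\xi_1$. For $X=B,M,F$ let
\[
I_X(\xi_1,\xi_2)=(a+b)^2\sum\Psi X ,
\]
where the sum runs over the six assignments of $(a,b,1)$ to $(t_1,t_2,t_3)$.
These functions are smooth on the unit square. From Eqs.~(\ref{Bres}),
(\ref{Mres}), and~(\ref{Fres}),
\begin{equation}
I_B(0,\xi_2)=\tfrac38(5\xi_2-4),\qquad I_M(0,\xi_2)=-\tfrac32\xi_2,\qquad
I_F(0,\xi_2)=2-4\xi_2 .
\end{equation}
The cutoff reads $\xi_1^2>\lambda(1-\xi_2/2)$. The coefficient of $\ln\lambda$
is therefore $-\frac12\int_0^1I_X(0,\xi_2)\,d\xi_2$, which equals $9/32$,
$3/8$, and $0$. This confirms the residues in Eq.~(\ref{corner})
independently. The finite parts are
\begin{equation}
{\cal X}=c_X+\int_0^1\!\!\int_0^1d\xi_1d\xi_2\,W_X,\qquad
W_X=\frac{I_X(\xi_1,\xi_2)-I_X(0,\xi_2)}{\xi_1}, \label{W}
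\end{equation}
where $c_X=-\frac12\int_0^1d\xi_2\,I_X(0,\xi_2)\ln(1-\xi_2/2)$. Explicitly,
\[
c_B=\tfrac{27}{64}-\tfrac{21}{32}\ln2,\qquad
c_M=\tfrac98\ln2-\tfrac{15}{16},\qquad c_F=2\ln2-\tfrac32 .
\]

\begin{table}[h]
\caption{The integrands of Eq.~(\ref{W}) at the Gauss--Legendre nodes
$0.06943$, $0.33001$, $0.66999$, $0.93057$, whose weights are $0.17393$,
$0.32607$, $0.32607$, $0.17393$. Rows correspond to $\xi_1$ and columns to
$\xi_2$, both in increasing order.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{rrrr|rrrr|rrrr}
\multicolumn{4}{c|}{$W_B$}&\multicolumn{4}{c|}{$W_M$}&
\multicolumn{4}{c}{$W_F$}\\ \hline
$0.137$&$0.611$&$0.493$&$0.120$& $1.550$&$1.881$&$2.746$&$3.554$&
$1.297$&$0.955$&$1.908$&$3.150$\\
$-0.147$&$0.522$&$0.604$&$0.478$& $1.261$&$1.200$&$1.421$&$1.558$&
$1.346$&$0.519$&$0.693$&$0.989$\\
$-0.449$&$0.513$&$0.779$&$0.848$& $0.942$&$0.490$&$0.214$&$-0.152$&
$1.463$&$-0.135$&$-0.817$&$-1.406$\\
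$-0.616$&$0.567$&$0.894$&$1.022$& $0.768$&$0.100$&$-0.333$&$-0.803$&
$1.539$&$-0.607$&$-1.591$&$-2.372$
\end{tabular}
\end{ruledtabular}
\end{table}

The double integrals were evaluated by hand with Gauss--Legendre product
rules. The $4\times4$ rule (Table~\ref{tab2}) gives $0.4641$, $0.9608$, and
$0.3104$ for $X=B$, $M$, and $F$. The $3\times3$ rule gives $0.4656$,
$0.9600$, and $0.3076$. Adding $c_X$ to the former values yields
Eq.~(\ref{num}). The uncertainties quoted there are the differences between
the two rules, rounded up. They are estimates, not rigorous bounds. The
coefficient of $\epsilon^2$ in $\eta_1$ is $0.0493$ with the finer rule and
$0.0496$ with the coarser one. For $D$ both rules give $-0.0239$.

\end{document}
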